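\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\K}{\mathcal K}
\newcommand{\Pairs}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[2]
\title{Approximating Clustered TSP below 1.785}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the clustered traveling salesperson problem, the vertices of a metric graph are partitioned into clusters, and we seek a shortest tour that visits each cluster in one uninterrupted stretch. When the tour may enter and leave a cluster anywhere, the best previous guarantee is the $1.9$ of Bao, Liu, Yu, and Li. We give a deterministic $1.785$-approximation. It joins the clusters by a tree of maximum degree three and lets the parity correction decide where each cluster is entered and left. The analysis rests on a Path TSP algorithm that pays no approximation factor on the coarse shape of a path, and on an inequality for the distance between independently drawn endpoints. We also improve the ratios for the three standard versions with specified endpoints. In particular, when the two ends of every cluster are given, the problem has the same approximability as metric TSP, up to an arbitrarily small loss.
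\end{abstract}

\section{Introduction}
\subsection{Model and LP relaxation}
An instance of the clustered traveling salesperson problem (CTSP) consists of a complete graph $G=(V,E)$, nonnegative metric edge lengths $c$, and a partition $\K$ of $V$ into clusters. A feasible tour is a Hamiltonian cycle on which the vertices of each cluster are consecutive. We want a shortest feasible tour and denote its length by $\OPT$. The case of one cluster is metric TSP, so we assume $|\K|\ge2$.

We write $\delta(U)$ for the edges leaving $U\subseteq V$, and $\odd(F)$ for the odd-degree vertices of an edge multiset $F$. Edge multisets, walks, and vertex sequences all have a length, denoted by $c(\cdot)$, and $c_{ww}:=0$. Let $E^\circ$ be the set of edges between different clusters.

Let $\Pairs_K$ be the set of ordered pairs $(u,v)$ of distinct vertices of the cluster $K$; for $K=\{u\}$, let $\Pairs_K:=\{(u,u)\}$. For $(u,v)\in\Pairs_K$, let $L_{uv}$ be the length of a shortest Hamiltonian $u$--$v$ path of $K$. For any constant $\eps>0$, Section~\ref{sec:walks} computes numbers $\ell_{uv}\le(1+\eps)L_{uv}$. Our LP has a variable $x_e$ for each $e\in E^\circ$, and a variable $q_{uv}$ for entering a cluster at $u$ and leaving it at $v$:
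\begin{equation}\label{eq:lp}
\begin{aligned}
\min\quad& c^\top x+\sum_{K\in\K}\ \sum_{(u,v)\in\Pairs_K}\ell_{uv}q_{uv}\\
\text{subject to}\quad&\textstyle\sum_{(u,v)\in\Pairs_K}q_{uv}=1&&\forall K\in\K,\\
&\textstyle x(\delta(w))=\sum_v q_{wv}+\sum_u q_{uw}&&\forall w\in V,\\
&x(\delta(U))+q(\delta(U))\ge2&&\forall U\in\mathcal U,\\
&x,q\ge0.
\end{aligned}
\end{equation}
Here $\mathcal U$ consists of the vertex sets that contain some cluster and are disjoint from another, and $q(\delta(U))$ is the total $q$-value of the pairs with exactly one vertex in $U$. If we replace the path through each cluster of a feasible tour by the pair of its ends, we get a closed walk that meets every cluster. Hence the optimum of~\eqref{eq:lp} is at most $(1+\eps)\OPT$. To separate the cut constraints, contract two clusters and compute a minimum cut between them. The LP is therefore solvable in polynomial time.

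\subsection{Related work}
CTSP goes back to Chisman~\cite{Chisman}. Guttmann-Beck, Hassin, Khuller, and Raghavachari~\cite{GHKR} distinguished four versions, according to which ends of the path through each cluster are prescribed, and gave constant-factor approximations for all of them. For free endpoints their ratio is $2.75$. Bao and Liu~\cite{BL} lowered it to $2.17$, and Bao, Liu, Yu, and Li~\cite{BLYL} to $1.9$. The latter paper also gives a $5/2$-approximation when the first vertex of each cluster is prescribed. Kawasaki and Takazawa~\cite{KT} improved the two versions with both ends prescribed by using Zenklusen's $3/2$-approximation for Path TSP~\cite{Zenklusen}. Table~\ref{tab:results} lists the best ratios known to us.

Anily, Bramel, and Hertz~\cite{ABH} gave a $5/3$-approximation for clusters with a prescribed order. Zhao, Xiao, Peng, and Xiong~\cite{ZXPX} studied an extension with a weakened triangle inequality, and obtained a ratio below $3/2$ in time that is fixed-parameter tractable in the number of clusters. For metric TSP, the ratio $3/2$ of Christofides~\cite{Christofides} and Serdyukov~\cite{Serdyukov} was slightly improved by Karlin, Klein, and Oveis Gharan~\cite{KKO}. Traub, Vygen, and Zenklusen~\cite{TVZ} showed that every guarantee for TSP carries over, up to an arbitrarily small loss, to Path TSP and to a more general problem called $\Phi$-TSP. Their result is our main subroutine.

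\begin{table}[t]
\centering
\caption{Approximation ratios for CTSP. Here $\alpha$ is the ratio of any algorithm for metric TSP.}\label{tab:results}
\begin{tabular}{@{}lll@{}}
\toprule
Prescribed in each cluster & Previous & This paper\\
\midrule
nothing & $1.9$ \cite{BLYL} & $1.785$\\
the two ends, in either direction & $12/7$ \cite{KT} & $\alpha+\eps$\\
the first and the last vertex & $15/8$ \cite{KT} & $9/5+\eps$\\
the first vertex & $5/2$ \cite{BLYL} & $9/4+\eps$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our results}
Our main result concerns free endpoints. Let $\ALG$ be the length of the tour computed by Algorithm~\ref{alg:main}.

\begin{theorem}\label{thm:main}
For every fixed $\eps\in(0,1/2]$, Algorithm~\ref{alg:main} is deterministic, runs in polynomial time, and satisfies
\[
\ALG\le\Bigl(\frac{157}{88}+6\eps\Bigr)(1+\eps)\,\OPT .
\]
For $\eps=10^{-4}$, the factor is less than $1.785$.
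\end{theorem}

The path subroutine developed for this theorem also improves the other three versions.

\begin{theorem}\label{thm:ends}
For every fixed $\eps>0$, CTSP has polynomial-time algorithms with the following ratios.
\begin{enumerate}
\item[(a)] If the two ends of each cluster are given and the direction is free: $\alpha+\eps$, where $1<\alpha\le3/2$ is the ratio of any polynomial-time algorithm for metric TSP.
\item[(b)] If the first and last vertex of each cluster are given: $\gamma+\eps$, where $\gamma\ge3/2$ is the ratio of any polynomial-time algorithm for the stacker crane problem. One may take $\gamma=9/5$~\cite{FHK}.
\item[(c)] If only the first vertex of each cluster is given: $9/4+\eps$.
\end{enumerate}
\end{theorem}

Singleton clusters give metric TSP, so part~(a) is best possible up to $\eps$. Together with~\cite{KKO}, it yields a ratio below $3/2$.

\subsection{Why the guarantee improves}
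\paragraph{Repeated passes.} A spanning tree together with a parity correction may pass through a cluster several times. In TSP, all passes can share the work of visiting the vertices. In CTSP, one pass has to visit the whole cluster, and the others are pure overhead. Moreover, the tree edges may reach a cluster at vertices that are poor ends for a Hamiltonian path.

\paragraph{Our mechanism.} We fix the tree first and leave the ends open. If every cluster has tree degree at most three, then the cost of serving a cluster can be written on the edges of a parity-correction problem. A cluster of degree one or three receives one more edge, and we charge for the vertex at which it arrives. A cluster of degree two receives either no further edge or two, and we model it by a pair of linked nodes.

\paragraph{Mismatch.} To bound the parity correction, we route the LP solution through each cluster and add auxiliary edges from the ends of the tree edges to the ends chosen by the LP. We pay for these edges with a distance potential, using the fact that clusters have degree two on average. Weighting tree edges by vertex potentials goes back to Held and Karp~\cite{HK}. Li~\cite{Li} combines a distance potential with such a degree bound to pay for auxiliary edges in prize-collecting TSP. What remains is the expected distance from one random end to the nearer end of an independent random pair. We call twice this quantity the mismatch and bound it in Lemma~\ref{lem:mismatch}.

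\paragraph{Outlines.} The overhead just described involves only distances between a few vertices at a time. It is therefore governed by the length of an outline of the cluster, that is, of a path through a net of constant size. Lemma~\ref{lem:outline} shows that the factor $3/2$ for Path TSP need not be paid on the outline. Thus a cluster with a large overhead also has a cheap path.

\paragraph{Overview.} Section~\ref{sec:alg} gives the algorithm. Section~\ref{sec:parity} bounds the parity correction and the mismatch. Section~\ref{sec:ratio} proves both theorems, and Section~\ref{sec:conclusion} states what remains open. Lemma~\ref{lem:outline} is proved in Appendix~\ref{app:outline}.

\section{The algorithm}\label{sec:alg}

\subsection{Covering walks}\label{sec:walks}
A \emph{covering walk} of $K$ is a walk inside $K$ that visits all its vertices. Suppose a closed walk contains a covering walk of every cluster as a subwalk. Keeping one occurrence of each vertex, chosen within the subwalk of its own cluster, gives a feasible tour that is no longer. If a subwalk has distinct ends, we can keep them as the ends of its cluster.

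Let $T_K$ be the length of a minimum spanning tree of $K$. Every covering walk has length at least $T_K$, and $T_K\ge c_{ww'}$ for all $w,w'\in K$.

\begin{lemma}[Paths with an exact outline]\label{lem:outline}
Suppose metric TSP has a polynomial-time $\alpha$-approximation, where $1<\alpha\le3/2$. Fix $\eps>0$ and an integer $N\ge1$. Given $(u,v)\in\Pairs_K$ and a sequence $Y=(y_0,\dots,y_N)$ in $K$ with $y_0=u$ and $y_N=v$, one can compute in polynomial time a covering walk from $u$ to $v$ of length at most
\[
(\alpha+\eps)\,c(R)-(\alpha-1)\,c(Y)
\]
for every Hamiltonian $u$--$v$ path $R$ of $K$ that meets $y_0,\dots,y_N$ in this order.
\end{lemma}

Fix $\eps\in(0,1/2]$. Let $Z_K$ be an inclusion-wise maximal subset of $K$ whose pairwise distances exceed $\eps T_K$. Every vertex of $K$ is within $\eps T_K$ of $Z_K$. Since $Z_K$ has a tour of length at most $2T_K$, we have $|Z_K|\le2/\eps$.

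An \emph{outline} for $(u,v)\in\Pairs_K$ starts at $u$, lists $Z_K\setminus\{u,v\}$ in some order, and ends at $v$. Let $s_{uv}$ be the length of a shortest outline. Apply Lemma~\ref{lem:outline} with $\alpha=3/2$ to each of the constantly many outlines, and let $g_{uv}$ be the length of the shortest walk found. A shortest Hamiltonian $u$--$v$ path follows one of the outlines, so
\begin{equation}\label{eq:gs}
s_{uv}\le L_{uv},\qquad g_{uv}+\tfrac12s_{uv}\le(\tfrac32+\eps)L_{uv}.
\end{equation}
The coefficients of~\eqref{eq:lp} are
\begin{equation}\label{eq:ell}
\ell_{uv}:=\max\bigl\{T_K,\ s_{uv},\ \tfrac23g_{uv}+\tfrac13s_{uv}\bigr\}\le(1+\eps)L_{uv}.
\end{equation}

Put $\eta_K:=2\eps T_K$. Give each vertex of a shortest outline its distance from $u$ along that outline, and give every other vertex of $K$ the value of a nearest outline vertex. This defines the \emph{line map} $t:K\to[0,s_{uv}]$ of $(u,v)$. It satisfies
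\begin{equation}\label{eq:line}
t(u)=0,\qquad t(v)=s_{uv},\qquad c_{ww'}\le|t(w)-t(w')|+\eta_K\quad\forall w,w'\in K.
\end{equation}

For $a,b\in K$, possibly equal, let $p(a,b)$ be the smallest of the following numbers, where $(u,v)$ ranges over $\Pairs_K$:
\begin{equation}\label{eq:p}
2T_K-c_{ab},\qquad c_{au}+g_{uv}+c_{vb},\qquad c_{av}+g_{uv}+c_{ub},\qquad g_{uv}+c_{uv}+c_{ab}.
\end{equation}
We can compute a covering walk from $a$ to $b$ of length at most $p(a,b)$. For the first number, double a minimum spanning tree and delete one copy of its $a$--$b$ path. For the second and third, extend the computed $u$--$v$ walk at both ends. For the last, close that walk, traverse it starting from $a$, and then move to $b$.

\begin{lemma}\label{lem:p}
For all $(u,v)\in\Pairs_K$ and $a,b\in K$,
\begin{align*}
p(a,b)&\le\tfrac32\ell_{uv}+\tfrac12c_{uv}+\tfrac32\eta_K,\\
\tfrac12\bigl(p(a,u)+p(a,v)\bigr)&\le\min\bigl\{\tfrac32\ell_{uv}+\eta_K,\ \ g_{uv}+\tfrac12c_{uv}+\min\{c_{au},c_{av}\}\bigr\}.
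\end{align*}
\end{lemma}
\begin{proof}
Let $t$ be the line map of $(u,v)$. As $p$ is symmetric, assume $t(a)\le t(b)$. Then $c_{ua}+c_{ab}+c_{bv}\le s_{uv}+3\eta_K$. Average the second and fourth numbers in~\eqref{eq:p} and use $g_{uv}+\frac12s_{uv}\le\frac32\ell_{uv}$ to get the first inequality.

The left side of the second inequality is at most $g_{uv}+\frac12(c_{au}+c_{av})$. The sum $c_{au}+c_{av}$ is at most $s_{uv}+2\eta_K$ by~\eqref{eq:line}, and at most $c_{uv}+2\min\{c_{au},c_{av}\}$ by the triangle inequality.
\end{proof}

\subsection{A tree of degree three}
Let $(x,q)$ be an optimal solution of~\eqref{eq:lp}. On each $\Pairs_K$, the vector $q$ is a probability distribution. Let $\ell_K$, $s_K$, $g_K$, and $d_K$ be the expectations of $\ell_{uv}$, $s_{uv}$, $g_{uv}$, and $c_{uv}$ under it. By~\eqref{eq:ell},
\begin{equation}\label{eq:avg}
T_K\le\ell_K,\qquad s_K\le\ell_K,\qquad g_K\le\tfrac32\ell_K-\tfrac12s_K.
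\end{equation}
For $w\in K$, define
\[
f(w):=\sum_{(u,v)\in\Pairs_K}q_{uv}\min\{c_{wu},c_{wv}\},\qquad
\psi(w):=\tfrac5{11}f(w)+\tfrac3{22}\ell_K .
\]
The \emph{mismatch} of $K$ is $m_K:=\sum_{w\in K}x(\delta(w))f(w)$.

Given $S\subseteq E^\circ$, the \emph{attachments} of $K$ are the ends in $K$ of the edges of $S$, listed with multiplicity. Their number is the \emph{degree} of $K$.

\begin{lemma}\label{lem:tree}
One can compute in polynomial time a set $S\subseteq E^\circ$ that is a spanning tree on the contracted clusters, gives every cluster degree at most three, and satisfies
\[
c(S)+\sum_{K\in\K}\ \sum_{\text{attachments $w$ of $K$}}\psi(w)\ \le\ c^\top x+\sum_{K\in\K}\bigl(\tfrac5{11}m_K+\tfrac3{11}\ell_K\bigr).
\]
\end{lemma}
\begin{proof}
Give $ww'\in E^\circ$ the nonnegative weight $c_{ww'}+\psi(w)+\psi(w')$. The two sides of the inequality are the weights of $S$ and of $x$. After the clusters are contracted, $x$ has degree $2$ everywhere and value at least $2$ on every cut. Hence $(1-1/|\K|)x$ lies in the spanning tree polytope and has degrees at most $2$.

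Singh and Lau~\cite{SL} show that, if a point of this polytope obeys given integer degree bounds, one can find in polynomial time a spanning tree of no greater weight that exceeds each bound by at most one. Apply this with all bounds equal to $2$.
\end{proof}

\subsection{Parity correction}
We extend $G$ to a graph $G^+$ with lengths $c^+$, where $c^+=c$ on $E$. Each cluster $K$ gets one or two new \emph{nodes}, each adjacent to all $z\in K$. The lengths depend on the attachments $w_1,\dots,w_j$ of $K$.
\begin{itemize}
\item If $j=1$, there is one node $X$, and $c^+(Xz):=p(w_1,z)$.
\item If $j=2$, number the attachments so that $f(w_1)\le f(w_2)$. There are two nodes $X,X'$, joined by an edge called the \emph{link}. Set
\[
c^+(XX'):=p(w_1,w_2),\qquad c^+(Xz):=p(w_1,z),\qquad c^+(X'z):=c_{w_2w_1}+c_{w_1z}.
\]
\item If $j=3$, there is one node $X$. A \emph{completion} for $z$ chooses $a,b\in K$ and joins each of $w_1,w_2,w_3,z$ by an edge to $a$ or to $b$. If an even number of the four are joined to $a$, it also contains the edge $ab$. Its cost is $p(a,b)$ plus the length of these edges. Let $c^+(Xz)$ be the minimum of $2T_K$ and the cost of a cheapest completion for $z$.
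\end{itemize}
The set $Q$ of all nodes has even size, because a tree has an even number of odd-degree vertices. A $Q$-join is an edge multiset $J$ of $G^+$ with $\odd(J)=Q$.

\begin{lemma}\label{lem:tour}
From any $Q$-join $J$, one can compute in polynomial time a feasible tour of length at most $c(S)+c^+(J)$.
\end{lemma}
\begin{proof}
Delete pairs of parallel edges from $J$. Every node $X$ of $K$ satisfies $c^+(Xz)+c^+(Xz')\ge c_{zz'}$ for $z,z'\in K$. For the second node of a cluster of degree two, this is the triangle inequality. For all other nodes, both terms are at least $T_K$. We may therefore replace $Xz$ and $Xz'$ by $zz'$ until each node has at most one edge to $V$. Now the node of a cluster of odd degree has exactly one edge. A cluster of degree two has either only its link, or no link and one edge at each node.

Form a multigraph from $S$ and the edges of $J$ inside $V$, and add the following for each cluster $K$. A \emph{service edge} $ab$, which may be a loop, stands for a covering walk of length at most $p(a,b)$.
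\begin{itemize}
\item If $j=1$ and $Xz\in J$, add the service edge $w_1z$.
\item If $j=2$ and the link is in $J$, add the service edge $w_1w_2$. If instead $Xz,X'z'\in J$, add the service edge $w_1z$ and the ordinary edges $w_2w_1$ and $w_1z'$.
\item If $j=3$, $Xz\in J$, and a completion attains $c^+(Xz)$, add its edges and the service edge $ab$. If no completion does, add a new vertex $o_K$ with four edges, to $w_1,w_2,w_3$, and $z$.
\end{itemize}
All degrees are even. The part added for $K$ is connected and contains the attachments of $K$, so $S$ and all added parts lie in one component. Take an Euler tour of that component and expand the service edges.

The Euler tour passes each vertex $o_K$ exactly twice, say as $a,o_K,b$ and $a',o_K,b'$, where $c_{ab}\ge c_{a'b'}$. Replace the first passage by a covering walk from $a$ to $b$ and the second by the edge $a'b'$. Together they have length at most $2T_K-c_{ab}+c_{a'b'}\le2T_K$.

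In every case, the length used for $K$ is at most that of the edges of $J$ at its nodes. The resulting closed walk contains a covering walk of every cluster, and we shortcut it.
\end{proof}

\begin{algorithm}[H]
\caption{Clustered TSP with free endpoints}\label{alg:main}
\begin{algorithmic}[1]
\State In each cluster, compute $s_{uv}$, $g_{uv}$, $\ell_{uv}$, and $p(a,b)$ for all pairs.
\State Solve~\eqref{eq:lp} and compute $f$ and $\psi$.
\State Compute the tree $S$ of Lemma~\ref{lem:tree}.
\State Build $G^+$ and compute a shortest $Q$-join $J$.
\State \Return the tour of Lemma~\ref{lem:tour}.
\end{algorithmic}
\end{algorithm}

For fixed $\eps$, each step is deterministic and takes polynomial time.

\section{A bound on parity correction}\label{sec:parity}
When a cluster $K$ is fixed, we drop the subscript from $T_K,\ell_K,s_K,g_K,d_K,m_K$, and $\eta_K$.

\subsection{A feasible vector in the \texorpdfstring{$Q$}{Q}-join dominant}
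For a cluster with attachments $w_1,\dots,w_j$, put $F:=f(w_1)+\dots+f(w_j)$ and
\begin{equation}\label{eq:C}
C_K:=\begin{cases}
\min\{\frac32\ell+\eta,\ \ g+\frac12d+F\}&\text{if }j=1,\\[2pt]
\min\{\frac32\ell+d+\frac32\eta,\ \ \ell+\frac12g+\frac12F\}&\text{if }j=2,\\[2pt]
\min\{2\ell,\ \ g+\frac12d+F\}&\text{if }j=3.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:join}
A shortest $Q$-join $J$ satisfies $c^+(J)\le\frac12c^\top x+\sum_{K\in\K}C_K$.
\end{lemma}
\begin{proof}
By the theorem of Edmonds and Johnson~\cite{EJ}, $c^+(J)$ is at most the length of any vector $y\ge0$ on the edges of $G^+$ that has $y(\delta(U))\ge1$ whenever $|U\cap Q|$ is odd. We start with $y=x/2$ on $E^\circ$ and add a part of length at most $C_K$ for each cluster.

\emph{Odd degree.} For each $(u,v)\in\Pairs_K$, add $q_{uv}/2$ to each of $Xu$ and $Xv$. If $j=1$, the length is at most $C_K$ by Lemma~\ref{lem:p}. If $j=3$, it is at most $2T\le2\ell$. For the other bound, consider the completions for $z=u$ and $z=v$ that choose $(a,b)=(u,v)$, join $z$ to itself, and join each $w_i$ to the nearer of $u$ and $v$ in the same way. Only one of them needs the additional edge $ab$, so
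\[
c^+(Xu)+c^+(Xv)\le2g_{uv}+c_{uv}+2\sum_{i=1}^3\min\{c_{w_iu},c_{w_iv}\}.
\]
Multiplying by $q_{uv}/2$ and summing gives $g+\frac12d+F$.

\emph{Degree two.} Call $K$ \emph{closed} if the first term attains the minimum in~\eqref{eq:C}, and \emph{open} otherwise. If $K$ is closed, put $1$ on the link and add $q_{uv}/2$ to the edge $uv$ for each pair with $u\ne v$. By Lemma~\ref{lem:p}, the length is $p(w_1,w_2)+\frac12d\le\frac32\ell+d+\frac32\eta$.

If $K$ is open, put $1/2$ on the link. For each $(u,v)\in\Pairs_K$, let $z'$ be the end nearer to $w_1$ and $z$ the other end, and add $q_{uv}/2$ to each of $Xz$ and $X'z'$. Since $p(w_1,z)\le c_{w_1z'}+g_{uv}$, the length is at most
\[
\tfrac12\bigl(p(w_1,w_2)+c_{w_1w_2}\bigr)+\tfrac12g+f(w_1)\le T+\tfrac12g+\tfrac12F\le C_K .
\]

\emph{Cut inequalities.} Let $|U\cap Q|$ be odd. If $U$ separates the nodes of a closed cluster, the link gives $y(\delta(U))\ge1$. Otherwise, both $U$ and its complement contain an odd number of nodes of clusters that are not closed. Fix a cluster $K_0$ of degree one. After complementing $U$ if necessary, its node is outside $U$. We modify $U$ in two steps, neither of which increases $y(\delta(U))$.

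First, whenever $U$ contains exactly one node of an open cluster, add the other. This removes the link, of value $1/2$, from the cut. The remaining edges at the added node have total value $1/2$.

Second, move every vertex $w$ of a cluster that is not closed to the side containing the nodes of that cluster. By the degree constraints of~\eqref{eq:lp}, the edges from $w$ to these nodes have total value $\frac12x(\delta(w))$, and so do all its other edges.

Now $U':=U\cap V$ contains a cluster and is disjoint from $K_0$. Only closed clusters have pairs separated by $U'$. Hence $y(\delta(U))=\frac12x(\delta(U'))+\frac12q(\delta(U'))\ge1$.
\end{proof}

\subsection{Bounding the mismatch}
\begin{lemma}\label{lem:mismatch}
Every cluster satisfies
\[
m+d\le s+3\eta\qquad\text{and}\qquad 5m+d\le\tfrac{25}8s+11\eta .
\]
\end{lemma}
\begin{proof}
Draw a pair from $q$ and let $W$ be one of its two ends, chosen uniformly. Independently draw another pair $(u,v)$ from $q$. Then $m=2\,\mathbb E\min\{c_{Wu},c_{Wv}\}$.

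Fix a reference pair $(u_0,v_0)\in\Pairs_K$ with line map $t$. Put $s_0:=s_{u_0v_0}$ and $m_0:=2\,\mathbb E\min\{c_{Wu_0},c_{Wv_0}\}$. Averaging $s_0$ and $m_0$ over $(u_0,v_0)\sim q$ gives $s$ and $m$.

Let $\xi:=t(W)$, and let $I$ be the interval between $t(u)$ and $t(v)$. Choose a median $t^*$ of $\xi$. Give $\xi$ a direction, left or right, each with probability exactly $1/2$, so that $\xi\le t^*$ if it is left and $\xi\ge t^*$ if it is right. Ties at $t^*$ are broken at random, independently of $I$. For a level $\tau\in(0,s_0)$ other than $t^*$ and the values of $t$, define
\[
a:=\Pr[\xi<\tau],\qquad b:=|1-2a|,\qquad\pi:=\Pr[\tau\in I].
\]
A uniformly chosen endpoint of $I$ has the same distribution as $\xi$. So $I$ lies entirely to the left of $\tau$ with probability $a-\pi/2$, and entirely to the right with probability $1-a-\pi/2$. In particular, $\pi\le1-b$.

Let $B_\tau$ be the event that the ray from $\xi$ in its direction contains $\tau$. If $\tau<t^*$, this means that the direction is left and $\xi>\tau$, which has probability $\frac12-a$. The case $\tau>t^*$ is symmetric. Thus $\Pr[B_\tau]=b/2$.

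Moving $\xi$ in its direction to an end of $[0,s_0]$ crosses $\tau$ exactly when $B_\tau$ occurs. Together with~\eqref{eq:line}, this gives the first of the two bounds
\begin{equation}\label{eq:m0d}
m_0\le\int_0^{s_0}b\,d\tau+2\eta,\qquad d\le\int_0^{s_0}\pi\,d\tau+\eta .
\end{equation}
The second holds because its integral is the expected length of $I$.

To bound $m$, move $\xi$ to an endpoint of $I$. If $\xi\notin I$, move it to the nearer endpoint. Such a move crosses $\tau$ exactly when $\xi$ and $I$ lie on opposite sides of $\tau$, which has probability
\[
a\bigl(1-a-\tfrac\pi2\bigr)+(1-a)\bigl(a-\tfrac\pi2\bigr)=\tfrac12(1-b^2-\pi).
\]
If $\xi\in I$, move it in its own direction. Such a move can cross $\tau$ only if $B_\tau$ occurs and $\tau\in I$. These two events are independent, so this has probability at most $\pi b/2$. Therefore
\begin{equation}\label{eq:m}
m\le\int_0^{s_0}\bigl(1-b^2-\pi+\pi b\bigr)\,d\tau+2\eta .
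\end{equation}

Since $b+\pi\le1$, the bounds~\eqref{eq:m0d} give $m_0+d\le s_0+3\eta$. Averaging over the reference pair proves the first claim. For the second, \eqref{eq:m0d} and~\eqref{eq:m} give
\[
m_0+m+\tfrac25d\le\int_0^{s_0}\Bigl(1+b-b^2+\pi\bigl(b-\tfrac35\bigr)\Bigr)d\tau+\tfrac{22}5\eta .
\]
If $b\le3/5$, the integrand is at most $1+b-b^2\le5/4$. Otherwise $\pi\le1-b$ bounds it by $\frac25+\frac{13}5b-2b^2\le\frac{249}{200}<\frac54$. Averaging gives $2m+\frac25d\le\frac54s+\frac{22}5\eta$, and we multiply by $5/2$.
\end{proof}

\section{The approximation guarantee}\label{sec:ratio}

\subsection{Free endpoints}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a cluster $K$ of degree $j$, and define two numbers that do not depend on the tree:
\[
A_{\mathrm{odd}}:=\tfrac{21}{22}\ell+\tfrac5{11}\bigl(g+\tfrac12d\bigr),\qquad
A_{\mathrm{even}}:=\tfrac{23}{22}\ell+\tfrac5{11}g+\tfrac1{11}d .
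\]
Let $A_K$ be their maximum. We bound the minimum in~\eqref{eq:C} by a convex combination of its two terms. The weights are $\frac6{11},\frac5{11}$ for odd $j$, and $\frac1{11},\frac{10}{11}$ for $j=2$. This gives
\[
C_K\le\tfrac5{11}F+\eta+
\begin{cases}
A_{\mathrm{odd}}-\frac3{22}\ell&\text{if }j=1,\\[2pt]
A_{\mathrm{even}}&\text{if }j=2,\\[2pt]
A_{\mathrm{odd}}+\frac3{22}\ell&\text{if }j=3.
\end{cases}
\]
Since $\sum_i\psi(w_i)=\frac5{11}F+\frac{3j}{22}\ell$, in all three cases
\[
C_K\le A_K-\tfrac3{11}\ell+\sum_{i=1}^j\psi(w_i)+\eta .
\]
Lemmas~\ref{lem:tree}, \ref{lem:tour}, and~\ref{lem:join} now give
\begin{equation}\label{eq:total}
\ALG\le\tfrac32c^\top x+\sum_{K\in\K}\bigl(A_K+\tfrac5{11}m_K+\eta_K\bigr).
\end{equation}

By~\eqref{eq:avg} and Lemma~\ref{lem:mismatch},
\[
A_{\mathrm{even}}+\tfrac5{11}m
\le\tfrac{19}{11}\ell-\tfrac5{22}s+\tfrac1{11}(5m+d)
\le\tfrac{19}{11}\ell+\tfrac5{88}s+\eta
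\le\tfrac{157}{88}\ell+\eta .
\]
The same lemma gives $m+\frac12d=\frac18(5m+d)+\frac38(m+d)\le\frac{49}{64}s+\frac52\eta$, and hence
\[
A_{\mathrm{odd}}+\tfrac5{11}m
\le\tfrac{21}{22}\ell+\tfrac5{11}\bigl(\tfrac32\ell+\tfrac{17}{64}s+\tfrac52\eta\bigr)
\le\tfrac{1237}{704}\ell+2\eta
\le\tfrac{157}{88}\ell+2\eta .
\]
As $3\eta=6\eps T\le6\eps\ell$, the summand for $K$ in~\eqref{eq:total} is at most $(\frac{157}{88}+6\eps)\ell_K$. The optimum of~\eqref{eq:lp} is $c^\top x+\sum_K\ell_K\le(1+\eps)\OPT$, which proves the theorem.
\end{proof}

\subsection{Specified endpoints}
\begin{proof}[Proof of Theorem~\ref{thm:ends}]
It suffices to prove each ratio with $O(\eps)$ in place of $\eps$, for $\eps\le1/2$. Fix an optimal tour, and let it enter $K$ at $u_K$ and leave at $v_K$. Let $A:=\sum_KL_{u_Kv_K}$ be its length inside the clusters, and put $B:=\OPT-A$ and $D:=\sum_Kc_{u_Kv_K}\le A$.

\emph{Parts (a) and (b).} Lemma~\ref{lem:outline} with $N=1$ gives covering walks between the prescribed ends, of total length at most $(\alpha+\eps)A-(\alpha-1)D$. For~(a), declare the edges $u_Kv_K$ required, using a copy of the vertex at distance zero for a singleton cluster. The rural postman problem asks for a shortest closed walk through all required edges. Here its optimum is at most $B+D$.

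An $\alpha$-approximation for metric TSP yields an $(\alpha+\eps)$-approximation for the rural postman problem~\cite[Theorem~1.2]{RPP}. In the closed walk it returns, replace one traversal of each required edge by the corresponding covering walk. The length becomes at most
\[
(\alpha+\eps)(B+D)+(\alpha+\eps)A-\alpha D\le(\alpha+2\eps)\OPT .
\]

For~(b), the required edges have prescribed directions, which is the stacker crane problem. With $\alpha=3/2$, the same replacement gives length at most
\[
\gamma(B+D)+\tfrac32(A-D)+\eps A\le(\gamma+\eps)\OPT.
\]

\emph{Part (c).} Only the vertices $u_K$ are known. Put $P:=\sum_Kg_{u_Kv_K}$ and $\Sigma:=\sum_Ks_{u_Kv_K}$. By~\eqref{eq:gs}, $\Sigma\le A$ and $P+\frac12\Sigma\le(\frac32+\eps)A$. As in the stacker crane algorithm of~\cite{FHK}, we build one tour from a TSP tour and another from a cycle cover, and return the shorter.

For the first, compute a $3/2$-approximate tour on the vertices $u_K$. At each $u_K$, insert a closed covering walk of length $\min_v(g_{u_Kv}+c_{vu_K})$. The total length is at most $\frac32B+P+\frac52D$.

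For the second, solve an assignment problem to find a permutation $\sigma$ of $\K$ and ends $v'_K$, with $(u_K,v'_K)\in\Pairs_K$, that minimize
\[
\sum_K\bigl(g_{u_Kv'_K}+2s_{u_Kv'_K}+c_{v'_Ku_{\sigma(K)}}\bigr).
\]
The minimum is at most $P+2\Sigma+B$. With $\Sigma':=\sum_Ks_{u_Kv'_K}$, the covering walks and the edges $v'_Ku_{\sigma(K)}$ form directed closed walks of total length at most $P+2\Sigma+B-2\Sigma'$.

Compute a shortest set of edges among the vertices $u_K,v'_K$ that connects these closed walks. One candidate joins each $v'_K$ to the first vertex of the next cluster of the optimal tour. The line map of $(u_K,v'_K)$ gives $c_{u_Kv_K}+c_{v_Kv'_K}\le s_{u_Kv'_K}+2\eta_K$, so this candidate has length at most $B+\Sigma'-D+4\eps A$. Add each connecting edge in both directions and take a directed Euler tour, treating each covering walk as one arc. Its length is at most $3B+P+2\Sigma-2D+8\eps A$.

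Both closed walks can be shortcut so that each cluster starts at $u_K$. The average of the two bounds is
\[
\tfrac94B+P+\Sigma+\tfrac14D+4\eps A\le\bigl(\tfrac94+5\eps\bigr)\OPT.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We improved the approximation ratios of all four standard versions of CTSP. For the version with two given ends, the remaining question is the approximability of metric TSP itself. For free endpoints we do not reach $3/2$, and whether that ratio is attainable remains open. The largest loss in our analysis occurs at clusters of tree degree two. The running times are polynomial but impractical, because of the nested dynamic programs in Appendix~\ref{app:outline}.

\appendix
\section{Paths with an exact outline}\label{app:outline}
We prove Lemma~\ref{lem:outline}. Guessing the edges of a path in the distance cuts that it crosses rarely is due to Blum et al.~\cite{Blum} and, for cuts with several edges, to Traub, Vygen, and Zenklusen~\cite{TVZ}. We nest $N$ such dynamic programs, one for each segment of $Y$, and show that their savings add up. The case $|K|=1$ is trivial, so assume $|K|\ge2$.

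\paragraph{Requests.} A \emph{request} on $W\subseteq K$ is a nonempty list $\Pi$ of pairs of vertices of $W$, viewed as a multigraph with loops allowed. An edge multiset $H$ inside $W$ \emph{serves} $\Pi$ on $W$ if
\begin{enumerate}
\item[(i)] $\odd(H)=\odd(\Pi)$,
\item[(ii)] the two vertices of each pair lie in one component of $(W,H)$, and
\item[(iii)] every component of $(W,H)$ contains a vertex of some pair.
\end{enumerate}
These are the $\Phi$-tours of~\cite{TVZ} for the interface given by the vertices, the odd-degree vertices, and the components of $\Pi$. The main theorem of~\cite{TVZ} turns a polynomial-time $\alpha$-approximation for TSP into a polynomial-time $(\alpha+\eps')$-approximation for a shortest $\Phi$-tour, for every fixed $\eps'>0$ and every fixed bound on the interface size. Put $\eps':=\min\{\eps,1/2\}/(N+1)$ and $\beta:=\alpha+\eps'\le2$.

Let $W$ be partitioned into $W'$ and $W''$, with requests $\Pi'$ and $\Pi''$, and let $E_0$ be a set of edges between the two parts. Let $V_0$ be the set of vertices occurring in $\Pi'$ or $\Pi''$. Call $(\Pi',E_0,\Pi'')$ \emph{compatible} with $\Pi$ if $V_0$ contains all vertices of $\Pi$ and $E_0$, and the multigraph $\Pi'\uplus E_0\uplus\Pi''$ serves $\Pi$ on $V_0$.

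In this case, if $H'$ serves $\Pi'$ on $W'$ and $H''$ serves $\Pi''$ on $W''$, then $H'\uplus E_0\uplus H''$ serves $\Pi$ on $W$. Indeed, replacing $\Pi'$ and $\Pi''$ by $H'$ and $H''$ preserves parities and the connections within $V_0$, and every vertex of $W$ is connected to $V_0$.

\paragraph{Progress.} Fix a path $R$ as in the lemma, directed from $u$ to $v$. It is used only in the analysis. Let $R[W]$ be its set of edges inside $W$. The components of $(W,R[W])$ are subpaths of $R$, possibly single vertices. Let $\Pi_W$ list their pairs of ends. For every partition of $W$ into nonempty sets $W'$ and $W''$, the edges of $R$ between them form, with $\Pi_{W'}$ and $\Pi_{W''}$, a triple compatible with $\Pi_W$.

Give label $i$ to the edges of $R$ between $y_{i-1}$ and $y_i$. The \emph{progress} of an edge $(a,b)$ with label $i$ is $c_{y_{i-1}b}-c_{y_{i-1}a}$, which is at most $c_{ab}$. Let $\Gamma_n(W)$ be the total progress of the edges of $R[W]$ with label at most $n$. The sum over each label telescopes, so $\Gamma_N(K)=c(Y)$.

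We show by induction on $n=0,\dots,N$ that, for every constant $r$, there is a polynomial-time algorithm $\mathcal A_{n,r}$ with the following property. Given $W$ and a request $\Pi$ with at most $r$ pairs, it returns a multiset $H$ serving $\Pi$ on $W$. If $\Pi=\Pi_W$, then
\begin{equation}\label{eq:induction}
c(H)\le(\beta+n\eps')\,c(R[W])-(\beta-1)\,\Gamma_n(W).
\end{equation}
The lemma follows by taking $n=N$, $W=K$, and the single pair $(u,v)$. Then $H$ is connected and $\odd(H)=\{u,v\}$, so an Euler trail of $H$ is the required walk. For $n=0$, we use the algorithm of~\cite{TVZ}, since $R[W]$ serves $\Pi_W$.

\paragraph{The dynamic program.} Let $n\ge1$, put $\kappa:=\lceil r/\eps'\rceil$, and write $\mathcal B:=\mathcal A_{n-1,r+2\kappa}$. Sort $W$ by distance from $y_{n-1}$, and let $W_j$ consist of the first $j$ vertices. For $j=1,\dots,|W|$ and each request $\widehat\Pi$ on $W_j$ with at most $r+\kappa$ pairs, let $H(j,\widehat\Pi)$ be the shortest among $\mathcal B(W_j,\widehat\Pi)$ and all multisets
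\[
H(i,\Pi')\uplus E_0\uplus\mathcal B(W_j\setminus W_i,\Pi'').
\]
Here $1\le i<j$, and $(\Pi',E_0,\Pi'')$ ranges over the triples compatible with $\widehat\Pi$ that have $|\Pi'|\le r+\kappa$, $|E_0|\le\kappa$, and $|\Pi''|\le r+2\kappa$. Return $H(|W|,\Pi)$. Every table entry serves its request, and there are polynomially many entries and candidates.

\paragraph{Analysis.} Suppose $\Pi=\Pi_W$, so $R[W]$ consists of at most $r$ subpaths. Call $j<|W|$ \emph{light} if at most $\kappa$ edges of $R[W]$ join $W_j$ to $W\setminus W_j$, and \emph{heavy} otherwise. The light prefixes divide $W$ into layers $\Lambda$. Let $E^*$ be the set of edges of $R[W]$ between different layers.

A light prefix induces at most $r+\kappa$ subpaths, and a layer induces at most $r+2\kappa$. The dynamic program therefore considers the solution that follows the light prefixes, takes $E^*$, and calls $\mathcal B(\Lambda,\Pi_\Lambda)$ on each layer. By induction,
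\begin{equation}\label{eq:layers}
c(H)\le\bigl(\beta+(n-1)\eps'\bigr)c(R[W])-(\beta-1)\Bigl(c(E^*)+\sum_\Lambda\Gamma_{n-1}(\Lambda)\Bigr).
\end{equation}

It remains to compare the last bracket with $\Gamma_n(W)$. The edges with label below $n$ have total progress at most $\sum_\Lambda\Gamma_{n-1}(\Lambda)$ plus the length of those among them that lie in $E^*$.

For label $n$, let $\Delta_j\ge0$ be the increase in distance from $y_{n-1}$ between the $j$th and the $(j+1)$st vertex of $W$. Let $\nu_j$ be the number of edges of $R[W]$ with label $n$ that leave $W_j$, minus the number that enter it. The total progress of the edges of $R[W]$ with label $n$ is $\sum_j\Delta_j\nu_j$. For any edge, the numbers $\Delta_j$ of the prefixes it crosses sum to at most its length.

Hence the light indices contribute at most the length of the edges of $E^*$ with label $n$. The same fact shows that the $\Delta_j$ of the heavy indices sum to at most $c(R[W])/\kappa$. The edges of $R[W]$ with label $n$ form at most $r$ directed paths, so $\nu_j\le r$. The heavy indices thus contribute at most $\eps'c(R[W])$. Altogether,
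\[
\Gamma_n(W)\le c(E^*)+\sum_\Lambda\Gamma_{n-1}(\Lambda)+\eps'c(R[W]).
\]
Substituting this into~\eqref{eq:layers} and using $0<\beta-1\le1$ gives~\eqref{eq:induction}. \qed

\end{document}
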